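\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\h}{\hbar}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\hz}{\hat\zeta}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\WF}{\operatorname{WF}}

\begin{document}

\title{Isotropic states beyond clean composition}
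\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Fourier integral operators carry semiclassical isotropic states to isotropic states under a hypothesis strictly weaker than clean composition, with no loss in the order. Among hypotheses on the tangent spaces along the intersection, it is necessary as well as sufficient. For coherent states we give an exact criterion for each individual canonical relation. We also settle the conjecture of Guillemin, Uribe and Wang on isotropic regularity, and give an application to critical energy levels.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Hermite distributions of Boutet de Monvel and Guillemin \cite{Bout,BG} are attached to isotropic submanifolds of a cotangent bundle. Their semiclassical counterparts, the spaces $I^r(\Sigma)$ of isotropic states, were introduced by Guillemin, Uribe and Wang in \cite{GUW}. The main theorem of that paper is the invariance of these spaces under Fourier integral operators that quantize canonical transformations. In \cite[Theorem 1.1]{GUW2} the same authors extended it to canonical relations $\Gamma\subset T^*X\times T^*Y$ that compose cleanly with $\Sigma\subset T^*Y$. That is the strongest earlier result known to us. The purpose of this paper is to determine how far cleanness can be relaxed.

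Suppose that $Z=\Gamma\cap(T^*X\times\Sigma)$ is a manifold which submerses onto $\Sigma'=\Gamma\circ\Sigma$. Cleanness requires every vector tangent to both $\Gamma$ and $T^*X\times\Sigma$ to be tangent to $Z$. We allow further common tangent vectors, in a number of dimensions that may jump from point to point. Each direction along the fibers of $Z\to\Sigma'$ defines a quadratic form on the common tangent vectors. We call the composition \emph{weakly clean} if all the common zeros of these forms are tangent to $Z$.

Our main result, Theorem \ref{main}, says that weak cleanness suffices for the composition theorem, with the same order as in the clean case. It also says that if weak cleanness fails, then the composition theorem is false, even with arbitrary loss of order, for some relation having the same tangent spaces as $\Gamma$ along $Z$. Thus no weaker hypothesis on these tangent spaces will do.

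In \S2 we prove the underlying stationary phase theorem and its converse. In \S3 we prove the main theorem and settle the conjecture of \cite[\S3.3.2]{GUW} that $I^r(\Sigma)$ can be characterized by iterated regularity. The test operators proposed there characterize a larger class, in which no expansion in $\h$ is required, and one additional operator cuts out $I^r(\Sigma)$ exactly (Theorem \ref{regularity}).

In \S4 we first consider a single relation $\Gamma$, with no assumption on $Z$. For a class of compositions that includes the action of every Fourier integral operator on coherent states, we prove that the images are isotropic states if and only if the intersection is clean (Theorem \ref{single}). We do not have a criterion for a single relation in complete generality, and Remark \ref{quartic} shows that such a criterion would have to involve more than tangent spaces. We end with a composition from spectral theory which is weakly clean and never clean.

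Several ideas are borrowed. The rescaling by $\h^{1/2}$ and the integral representations come from \cite{GUW,GUW2}. Our quadratic forms are a version of the crossing forms of Robbin and Salamon \cite{RS}. The additional test operator is modelled on the radial operators that Joshi \cite{J} used for polyhomogeneous Lagrangian distributions.

\section{Local theory}

\subsection{The model class}

Throughout, $\ep=\h^{1/2}$ and orders are half-integers. Families of functions and operators are compactly microlocalized, except for differential operators written explicitly. They are taken modulo \emph{negligible} ones, that is, those which are $O(\h^\infty)$ in $C^\infty$. Pseudodifferential operators and quantizations of canonical transformations have amplitudes smooth in $\h\in[0,1]$, and are of order zero (normalized to be bounded on $L^2$) unless we say otherwise. We use their standard calculus freely \cite{GS,Zw}.

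Write $x=(t,u)\in\bbR^k\times\bbR^l=\bbR^n$, with dual variables $\xi=(\tau,\mu)$, and let $\Sigma_0=\{u=0,\ \xi=0\}$.

\begin{definition}
A \emph{model state} of order $r$ is a family
\begin{equation}\label{model}
\Upsilon=\h^r a(t,u/\ep,\ep),
\end{equation}
where $a(t,v,\ep)$ is a smooth function of $\ep\in[0,1]$ with values in $\calS(\bbR^n)$, vanishing for $t$ outside a compact set. Its \emph{rough symbol} is $a(t,v,0)$. If smoothness in $\ep$ is replaced by boundedness in $\calS(\bbR^n)$, we call $\Upsilon$ a \emph{bounded model state}.
\end{definition}

By Borel's lemma, smoothness in $\ep$ amounts to an asymptotic expansion in powers of $\h^{1/2}$, as in \cite{GUW}. The wave-front set of a model state is the closure of an open subset of $\Sigma_0$, namely of the set of $t$ for which some $\p_\ep^ja(t,\cdot,0)$ is nonzero.

\subsection{Stationary phase along a degenerate critical manifold}

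Introduce fiber variables $w\in\bbR^e$ and $\sigma=(\sigma',\sigma'')\in\bbR^d$, and put $\zeta=(u,\sigma)$. Any of these groups of variables may be absent. Let $\varphi$ be a smooth real function near the origin such that
\begin{equation}\label{phase}
\varphi(t,w,\zeta)=q(t,w,\zeta)+O(|\zeta|^3),
\end{equation}
where $q$ is a quadratic form in $\zeta$ depending smoothly on $(t,w)$. Our condition is:
\[
\tag{$\ast$}
\text{at }(t,w)=(0,0),\qquad \sigma'=0,\quad \p_\sigma q=0,\quad \p_wq=0\quad\Longrightarrow\quad\zeta=0.
\]
Cleanness will correspond to the same implication without the quadratic equations $\p_wq=0$.

\begin{theorem}\label{local}
If $(\ast)$ holds, the origin has a neighborhood $\Omega$ with the following properties.
\begin{enumerate}
\item In $\Omega$ the equations $\sigma'=0$, $\p_\sigma\varphi=0$, $\p_w\varphi=0$ imply $\zeta=0$.
\item Let $b(t,w,\zeta,\eta',\ep)$ be a smooth function of $(t,w,\zeta)$ and $\ep\in[0,1]$ with values in the Schwartz functions of $\eta'$, vanishing for $(t,w,\zeta)$ outside a compact set $K\subset\Omega$. Then
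\begin{equation}\label{integral}
\ep^{-d}\iint e^{i\varphi/\h}\,b(t,w,\zeta,\sigma'/\ep,\ep)\,dw\,d\sigma
\end{equation}
is a model state of order zero. Its rough symbol is the oscillatory integral
\begin{equation}\label{symbol}
\iint e^{iq(t,w,v,\eta)}\,b(t,w,0,\eta',0)\,dw\,d\eta,\qquad \eta=(\eta',\eta'').
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The function $|\sigma'|^4+|\p_\sigma q|^4+|\p_wq|^2$ is homogeneous of degree four in $\zeta$. By $(\ast)$ it has a positive lower bound for $|\zeta|=1$ and $(t,w)$ small. Replacing $q$ by $\varphi$ changes it by $O(|\zeta|^5)$. Hence, on a small ball $\Omega$,
\begin{equation}\label{elliptic}
|\sigma'|^4+|\p_\sigma\varphi|^4+|\p_w\varphi|^2\geq c|\zeta|^4,\qquad c>0.
\end{equation}
This proves (1).

Put $\zeta=\ep\hz$, $\hz=(v,\eta)$ and $\lambda=(1+|\hz|^2)^{1/2}$. Then \eqref{integral} equals $a(t,u/\ep,\ep)$, where
\[
a(t,v,\ep)=\iint e^{i\Phi}B\,dw\,d\eta,\qquad
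\Phi=\ep^{-2}\varphi(t,w,\ep\hz),\qquad B=b(t,w,\ep\hz,\eta',\ep).
\]
We work in the region where $(t,w,\ep\hz)\in\Omega$ and $0\le\ep\le1$. There $\ep\leq C/\lambda$. By Taylor's formula $\Phi=\sum\varphi_{ij}(t,w,\ep\hz)\hz_i\hz_j$ with smooth $\varphi_{ij}$, so $\Phi$ is smooth up to $\ep=0$ and
\begin{equation}\label{bounds}
|\p_{t,w}^\alpha\p_{\hz}^\beta\p_\ep^j\Phi|\leq C_{\alpha\beta j}\,\lambda^{2-|\beta|+j}.
\end{equation}
Dividing \eqref{elliptic} by $\ep^4$ gives
\begin{equation}\label{lower}
D:=1+|\eta'|^4+|\p_\eta\Phi|^4+|\p_w\Phi|^2\geq c'\lambda^4 .
\end{equation}
The operator
\[
L=D^{-1}\left(1+|\eta'|^4-i|\p_\eta\Phi|^2\,\p_\eta\Phi\cdot\p_\eta-i\,\p_w\Phi\cdot\p_w\right)
\]
satisfies $Le^{i\Phi}=e^{i\Phi}$. By \eqref{bounds} and \eqref{lower}, each coefficient $g$ of $L$ obeys
\[
|\p^\alpha_{t,w,\hz}\p_\ep^jg|\leq C_{\alpha j}\,\lambda^{j-1}(1+|\eta'|)^4 .
\]
Let $\calA^m$ be the space of smooth functions $B_1$, vanishing unless $(t,w,\ep\hz)\in K$, such that
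\[
|\p^\alpha_{t,w,\hz}\p_\ep^jB_1|\leq C_{\alpha jN}\,\lambda^{m+j}(1+|\eta'|)^{-N}\qquad\text{for all }\alpha,j,N.
\]
Then $B\in\calA^0$, and the transpose $L^{T}$ maps $\calA^m$ into $\calA^{m-1}$. For $\ep>0$ the integrand has compact support, so for every $N$
\[
a=\iint e^{i\Phi}\,(L^{T})^NB\,dw\,d\eta .
\]
A derivative of order $j$ in $(t,v,\ep)$ of this integrand is $O(\lambda^{3j-N})$, uniformly up to $\ep=0$. Since $N$ is arbitrary, $a$ extends smoothly to $\ep=0$ and all its derivatives decrease rapidly in $v$. At $\ep=0$ the last formula is the regularization of \eqref{symbol} by integration by parts.
\end{proof}

\begin{remark}
The simplest non-clean example is $\varphi=wu^2$, which produces the coherent state $\int e^{iwu^2/\h}\beta(w)\,dw=\hat\beta(-u^2/\h)$. Another is $\varphi=w\sigma^2$, with $\sigma=\sigma''$. Here the transverse Hessian changes sign along the critical line $\sigma=0$, so no small perturbation that keeps this line critical is clean.
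\end{remark}

\subsection{Necessity of the condition}

We will use the following case of \cite[Theorem 7.7.5]{Ho}. Let $\Psi$ be smooth near $p\in\bbR^N$, with $\Im\Psi\ge0$, $\Im\Psi(p)=0$, $d\Psi(p)=0$ and $\det\Psi''(p)\neq0$. If $b\in C_0^\infty$ is supported close enough to $p$ and $b(p)=1$, then
\begin{equation}\label{SP}
\int e^{i\Psi/\h}\,b=C\h^{N/2}e^{i\Psi(p)/\h}(1+O(\h)),\qquad C\neq0.
\end{equation}

\begin{proposition}\label{localconverse}
Suppose $(\ast)$ fails. Then there is a smooth real $\varphi_1=\varphi+O(|\zeta|^3)$ such that every neighborhood of the origin contains:
\begin{enumerate}
\item a solution of $\sigma'=0$, $\p_\sigma\varphi_1=0$, $\p_w\varphi_1=0$ with $\zeta\neq0$;
\item the support of a function $b\in C_0^\infty$ for which
\[
\Upsilon=\iint e^{i\varphi_1/\h}\,e^{-|\sigma'|^2/\h}\,b\,dw\,d\sigma
\]
is not a model state of any order.
\end{enumerate}
\end{proposition}

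\begin{proof}
Let $\zeta_0\ne0$ violate $(\ast)$. Write $p=(t,w,\zeta)$ and $p_j=(0,0,2^{-j}\zeta_0)$, and let $x_j$ be the $(t,u)$ component of $p_j$. By homogeneity, $\sigma'$, $\p_\sigma q$ and $\p_wq$ vanish at every $p_j$. Choose cutoffs $\chi_j$ equal to one near $p_j$ and supported in the disjoint balls $|p-p_j|<|p_j|/4$. Let $\ell$ be a linear form on $\bbR^n$, nonzero if $n>0$, and set
\[
\varphi_1=q+\sum_jc_j\,\chi_j(p)\left(1+\ell(x-x_j)+|p-p_j|^2\right).
\]
If the real numbers $c_j$ tend to zero fast enough, the sum is smooth and is flat on $\zeta=0$. The points $p_j$ give (1).

Let $\xi_j=\p_x\varphi_1(p_j)$. The function
\[
\Psi_j=\varphi_1+i|\sigma'|^2-\xi_j\cdot(x-x_j)+i|x-x_j|^2
\]
is critical at $p_j$, and its Hessian there is $2c_jI$ plus a matrix independent of $c_j$. By avoiding finitely many values of each $c_j$, we arrange that this Hessian is invertible, that $\varphi_1(p_j)\neq0$, and that $\xi_j\neq0$ if $n>0$.

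Take $b$ supported near $p_j$ with $b(p_j)=1$. The integral $\int e^{i\Psi_j/\h}b\,dp$ is given by \eqref{SP}. If $n>0$, it is the pairing of $\Upsilon$ with a Gaussian centered at $(x_j,\xi_j)$, so this point lies in $\WF(\Upsilon)\setminus\Sigma_0$. If $n=0$, it is $\Upsilon$ itself, and the factor $e^{i\varphi_1(p_j)/\h}$ rules out an expansion in powers of $\ep$.
\end{proof}

\section{Global theory}

\subsection{States and operators}

Let $\Sigma\subset T^*M$ be an embedded isotropic submanifold. A \emph{chart} is a canonical transformation from an open subset of $T^*\bbR^n$ onto an open subset of $T^*M$ under which $\Sigma_0$ corresponds to $\Sigma$. Following \cite{GUW}, $I^r(\Sigma)$ is the space of finite sums of families $U\Upsilon_0$, where $U$ quantizes a chart and $\Upsilon_0$ is a model state of order $r$. We define $J^r(\Sigma)$ in the same way from bounded model states. By construction both classes are covariant under quantized canonical transformations. When $\Sigma$ is Lagrangian, $I^r(\Sigma)$ consists of the usual Lagrangian states, with amplitudes smooth in $\ep$.

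To fix the constant factors $e^{ic/\h}$, we equip each isotropic submanifold with a primitive $\psi_\Sigma$ of the tautological one-form, taking $\psi_{\Sigma_0}=0$. The phase of $U$ is normalized to have critical value $\psi_\Sigma$ over $\Sigma$. Primitives always exist locally, so microlocally this is no restriction.

Let $\Gamma\subset T^*X\times(T^*Y)^-$ be an isotropic submanifold, with projections $\pi_X$ and $\pi_Y$. We write $F\in I^m(\Gamma)$ if the Schwartz kernel of $F$ is an isotropic state of order $m$ associated to $\Gamma$, after the usual change of sign of the covector on $Y$. For Lagrangian $\Gamma$ these are the Fourier integral operators. The quantization of a canonical transformation has $m=-\frac12\dim X$.

\subsection{Weakly clean composition}

Let $\Sigma\subset T^*Y$ be isotropic. Let $Z$ be a submanifold contained in $\Gamma\cap\pi_Y^{-1}(\Sigma)$, and suppose that $\pi_X$ restricts to a submersion of $Z$ onto a submanifold $\Sigma'\subset T^*X$, with fibers of dimension $e$. Then $\Sigma'$ is isotropic. We assume that
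\begin{equation}\label{primitives}
\psi_{\Sigma'}\circ\pi_X=\psi_\Gamma+\psi_\Sigma\circ\pi_Y\quad\text{on }Z.
\end{equation}
The two sides have the same differential, so locally this is only a normalization.

For $z\in Z$ put
\[
E_z=\{\dot z\in T_z\Gamma\;;\;d\pi_Y(\dot z)\in T\Sigma\}\supset T_zZ .
\]
Let $V\in T_zZ\cap\ker d\pi_X$. Since $\Sigma$ is isotropic, there is a function $H$ on $T^*Y$ which vanishes on $\Sigma$ and whose Hamilton field at $\pi_Y(z)$ is $d\pi_Y(V)$. Since $\Gamma$ is isotropic, $z$ is a critical point of $H\circ\pi_Y|_\Gamma$. Let $Q_V$ be the Hessian of this function at $z$, restricted to $E_z$. It is independent of $H$. Indeed, two choices differ by a function that vanishes on $\Sigma$ and is critical at $\pi_Y(z)$, and the Hessian of such a function vanishes on $T\Sigma$.

\begin{definition}
The composition is \emph{clean} at $z$ if $E_z=T_zZ$. It is \emph{weakly clean} at $z$ if for every $\dot z\in E_z\setminus T_zZ$ there is a $V\in T_zZ\cap\ker d\pi_X$ with $Q_V(\dot z)\neq0$.
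\end{definition}

We say that an isotropic relation $\Gamma_1$ is \emph{tangent} to $\Gamma$ near $z$ if it contains a neighborhood of $z$ in $Z$ and has the same tangent spaces as $\Gamma$ at the points of that neighborhood. Its primitive is chosen to agree with $\psi_\Gamma$ there. Here is the main theorem.

\begin{theorem}\label{main}
For $z\in Z$ the following are equivalent.
\begin{enumerate}
\item[(a)] The composition of $\Gamma$ and $\Sigma$ is weakly clean at $z$.
\item[(b)] For every $\Gamma_1$ tangent to $\Gamma$ near $z$, the set $\Gamma_1\cap\pi_Y^{-1}(\Sigma)$ coincides with $Z$ near $z$.
\item[(c)] For every $\Gamma_1$ tangent to $\Gamma$ near $z$, there is a neighborhood of $z$ such that each $F\in I^m(\Gamma_1)$ microlocalized in it satisfies
\begin{equation}\label{mapping}
F:I^r(\Sigma)\longrightarrow I^{r+m+(\dim Y-e)/2}(\Sigma').
\end{equation}
\item[(d)] Statement (c) holds with the target replaced by $\bigcup_{r'}I^{r'}(\Sigma')$.
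\end{enumerate}
\end{theorem}

A microlocal partition of unity then gives the global statement.

\begin{corollary}\label{global}
If $Z=\Gamma\cap\pi_Y^{-1}(\Sigma)$ and the composition is weakly clean at every point, then \eqref{mapping} holds for all $F\in I^m(\Gamma)$.
\end{corollary}

If $\Sigma'$ is only immersed, or if \eqref{primitives} can only be arranged locally, the same argument writes $F\Upsilon$ as a finite sum of such states with constant factors $e^{ic/\h}$.

\begin{remark}
The clean case of the corollary is the composition theorem of \cite{GUW2}. Even in that case $Z\to\Sigma'$ must be assumed to be a submersion. For example, the push-forward $\int\beta(s)e^{-(x-s^3)^2/\h}\,ds$, with $\beta(0)\neq0$, comes from a clean intersection whose image is the zero section, but it has size $\h^{1/6}$ at $x=0$.
\end{remark}

The proof of the theorem needs two lemmas.

\subsubsection{Dependence on the tangent spaces}

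\begin{lemma}\label{tangent}
If $\Gamma_1$ is tangent to $\Gamma$ near $z$, then the two relations have the same forms $Q_V$ at $z$.
\end{lemma}

\begin{proof}
Take Darboux coordinates on both factors, centered at $z$, in which $\Sigma$ is linear, and let $\omega$ be the symplectic form of the product. We may take $H\circ\pi_Y=\pm\omega(V,\cdot)$. Given $\dot z\in E_z$, choose a smooth map $\iota(\alpha,\beta)$ into $\Gamma$ with $\iota(0,\beta)\in Z$, and with $\iota=z$, $\p_\alpha\iota=\dot z$, $\p_\beta\iota=V$ at the origin. Differentiating $\omega(\p_\beta\iota,\p_\alpha\iota)=0$ in $\alpha$ gives, at the origin,
\[
Q_V(\dot z)=\pm\omega(\p_\beta\iota,\p_\alpha^2\iota)=\mp\omega(\p_\beta\p_\alpha\iota,\p_\alpha\iota).
\]
The right side depends only on the vector field $\p_\alpha\iota(0,\beta)$ along the curve $\iota(0,\beta)$. By tangency, the same curve and vector field are realized by a map into $\Gamma_1$.
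\end{proof}

\subsubsection{A normal form}\label{normalform}

We work microlocally near $z$. After composing on both sides with quantized charts and their inverses, we may assume that $X=\bbR^n$ and $\Sigma'=\Sigma_0$, and that
\[
\Sigma=\{(y,y^*)\;;\;y'=0,\ y^*=0\},
\]
where $y=(y',y'')$ are Euclidean coordinates on $Y$ and $y^*$ is the dual variable.

The kernel of $F$ is a sum of terms $U\Upsilon_1$, where $U$ quantizes a chart for $\Gamma$. Represent $U$ by a non-degenerate phase function $\varphi(x,y,\tilde y,\vartheta)$, where $\tilde y$ is the variable of the model state $\Upsilon_1$ and $\vartheta$ is the fiber variable. Put $\theta=(\tilde y,\vartheta)\in\bbR^N$, and let $\theta'$ be the $u$ part of $\tilde y$. As in \cite[\S2]{GUW2},
\begin{equation}\label{kernel}
U\Upsilon_1=\h^{m-N/2}\int e^{i\varphi(x,y,\theta)/\h}\,b_1(x,y,\theta,\theta'/\ep,\ep)\,d\theta,
\end{equation}
with $b_1$ Schwartz in its fourth argument. The functions $(\tilde y,-\p_{\tilde y}\varphi)$ are coordinates on $\{\p_\vartheta\varphi=0\}$. Hence the equations defining
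\[
C_\varphi=\{\p_\theta\varphi=0,\ \theta'=0\}
\]
have independent differentials, and $(x,y,\theta)\mapsto(x,\p_x\varphi;y,-\p_y\varphi)$ identifies $C_\varphi$ with a neighborhood of $z$ in $\Gamma$. Put $s=(y,\theta)$ and $\sigma'=(y',\theta')$. Under this identification
\begin{equation}\label{intersection}
\Gamma\cap\pi_Y^{-1}(\Sigma)=\{\p_s\varphi=0,\ \sigma'=0\},
\end{equation}
and $E_z$ is given by the linearizations of these equations.

On $Z$ we have $u=0$ and $\sigma'=0$, and $t|_Z$ is a submersion. We can therefore split $s=(\sigma',w,s_1)$, with $w\in\bbR^e$, so that $(t,w)$ are coordinates on $Z$. We center them at $z$. Then $s_1=S(t,w)$ on $Z$ for a smooth function $S$, and we use $\sigma''=s_1-S(t,w)$ as a new fiber variable. In the notation of \S2.2, $Z=\{\zeta=0\}$. On $Z$ the covectors on both $X$ and $Y$ vanish, so $d\varphi=0$ there. Also $\varphi=0$ on $Z$, by \eqref{primitives}. Thus $\varphi$ has the form \eqref{phase}.

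\begin{lemma}\label{dictionary}
The composition is weakly clean at $z$ if and only if $\varphi$ satisfies $(\ast)$.
\end{lemma}

\begin{proof}
Since $\p_w\varphi=O(|\zeta|^2)$, linearizing \eqref{intersection} gives
\[
E_z=T_zZ\oplus\{\zeta\;;\;\sigma'=0,\ \p_\sigma q(0,0,\zeta)=0\}.
\]
The space $T_zZ\cap\ker d\pi_X$ consists of the vectors $V=\sum V_j\p_{w_j}$. Extend such a $V$ with constant coefficients in the new coordinates. In the old coordinates it has the form $A\cdot\p_y+A_1\cdot\p_\theta$, where $A$ has no $y'$ component. So $V\varphi=-A\cdot y^*$ on $C_\varphi$, and we may take $H=A(z)\cdot y^*$.

Let $c(\alpha)$ be a curve in $C_\varphi$ through $z$ with velocity $\dot z=(\dot t,\dot w,\zeta)\in E_z$. Along it $y^*=O(\alpha^2)$, and hence
\[
H(c(\alpha))=-(V\varphi)(c(\alpha))+O(\alpha^3)=-\alpha^2\,V\cdot\p_wq(0,0,\zeta)+O(\alpha^3).
\]
Therefore $Q_V(\dot z)=-2V\cdot\p_wq(0,0,\zeta)$, which proves the lemma.
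\end{proof}

\subsubsection{Proof of Theorem \ref{main}}

Assume (a). By Lemma \ref{tangent} it is enough to prove (b) and (c) for $\Gamma_1=\Gamma$. Statement (b) follows from \eqref{intersection}, Lemma \ref{dictionary} and Theorem \ref{local}(1). Condition $(\ast)$ is open in $(t,w)$. So $z$ has a neighborhood $\calO$ in which the intersection equals $Z$ and the composition is everywhere weakly clean.

Let $F$ be microlocalized in $\calO$. By linearity we may suppose that the kernel of $F$ and the state $\Upsilon\in I^r(\Sigma)$ each come from one chart. Cut the kernel into small pieces by a microlocal partition of unity. A piece whose wave-front set contains no point over $\WF(\Upsilon)$ makes a negligible contribution. Each other piece lies near a point of $Z\cap\calO$. There we use the normal form, built with the chart from which $\Upsilon$ comes. By \eqref{model} and \eqref{kernel}, the contribution is
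\[
\h^{r+m-N/2}\iint e^{i\varphi/\h}\,b(t,w,\zeta,\sigma'/\ep,\ep)\,dw\,d\sigma,
\]
and if the partition is fine enough then $b$ is as in Theorem \ref{local}(2). Since $d=\dim Y+N-e$, this is a model state of order $r+m+(\dim Y-e)/2$. This proves (c), and (c) implies (d).

When $\Sigma'$ is open in $\Sigma_0$, no chart on $X$ is needed, and we have shown that $F\Upsilon$ is itself a model state. Applying this to quantized canonical transformations, we see that \emph{$I^r(\Sigma_0)$ consists exactly of the model states of order $r$}. This recovers the main theorem of \cite{GUW}.

Now suppose (a) fails. Then $(\ast)$ fails in the normal form, and we take $\varphi_1$ from Proposition \ref{localconverse}. It has the same two-jet as $\varphi$ at each point of $Z$. In the old coordinates it is therefore again a non-degenerate phase function for a canonical transformation near the base point. This transformation is a chart for an isotropic relation $\Gamma_1$ tangent to $\Gamma$ near $z$. By part (1) of the proposition, (b) fails.

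The integrals in part (2) are of the form $F\Upsilon$, with $F\in I^{N/2}(\Gamma_1)$ microlocalized arbitrarily near $z$. To see this, use $b$ as the amplitude of the quantized chart, and take for $\Upsilon_1$ and $\Upsilon$ the Gaussians $e^{-|\theta'|^2/\h}$ and $e^{-|y'|^2/\h}$, multiplied by cutoffs equal to one near the base point. Hence (d) fails, and so does (c). \qed

\subsection{Isotropic regularity}

Let $\Sigma\subset T^*M$ be isotropic of dimension $\dim M-l$. As in \cite{GUW}, let $\calP(\Sigma)$ be the ideal of functions which vanish on $\Sigma$ and whose Hamilton fields are tangent to $\Sigma$. Let $\calM(\Sigma)$ be the set of operators $\h^{-1}P$, where $P$ is pseudodifferential with principal symbol in $\calP(\Sigma)$. Norm estimates under $\calM(\Sigma)$ alone cannot characterize $I^r(\Sigma)$, because they survive multiplication by $\sin(1/\h)$. We therefore add an operator that differentiates in $\h$.

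Call a family \emph{tempered} if it is smooth in $(x,\ep)$ for $\ep>0$ and each of its derivatives is bounded by a power of $1/\ep$. Every element of $I^r(\Sigma)$ has a tempered representative. By interpolation on the intervals $[\ep/2,\ep]$, the $\ep$ derivatives of a negligible tempered family are negligible. So $\p_\ep$ acts on tempered families modulo negligible ones. It does not enlarge wave-front sets, since its commutator with a pseudodifferential operator is $\ep^{-1}$ times another one with no larger microsupport.

\begin{theorem}\label{regularity}
Let $K\subset\Sigma$ be compact, and let $\WF(\Upsilon)\subset K$.
\begin{enumerate}
\item $\Upsilon\in J^r(\Sigma)$ if and only if
\begin{equation}\label{iterated}
\norm{P_1\cdots P_N\Upsilon}_{L^2}=O(\h^{r+l/4})\quad\text{for all }N\geq0\text{ and }P_i\in\calM(\Sigma).
\end{equation}
\item There is an operator $\calD=\p_\ep+\ep^{-3}A$, with $A$ pseudodifferential and depending only on $(\Sigma,\psi_\Sigma,K)$, such that a tempered $\Upsilon$ lies in $I^r(\Sigma)$ if and only if
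\[
\norm{P_1\cdots P_N\,\calD^j(\h^{-r}\Upsilon)}_{L^2}=O(\h^{l/4})\quad\text{for all }N,j\geq0\text{ and }P_i\in\calM(\Sigma).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We may take $r=0$.

(1) If $U$ quantizes a chart and $P\in\calM(\Sigma)$, Egorov's theorem gives $PU=UP'+U'$, where $P'\in\calM(\Sigma_0)$ and $U'$ quantizes the same chart. The same holds for inverse charts. So \eqref{iterated} is transported in both directions. By a partition of unity, it suffices to show that for $\Sigma_0$ it characterizes the bounded model states.

By Taylor's formula $\calP(\Sigma_0)$ is generated by the $\tau_i$ and the quadratic monomials in $(u,\mu)$. Thus every element of $\calM(\Sigma_0)$ is a sum $\sum A_\alpha G_\alpha$, where the $A_\alpha$ are pseudodifferential and the $G_\alpha$ are the operators
\[
1,\qquad\p_{t_i},\qquad \h^{-1}u_iu_j,\qquad u_i\p_{u_j},\qquad\h\,\p_{u_i}\p_{u_j}.
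\]
For pseudodifferential $A$, the commutator $[G_\alpha,A]$ has order zero and $G_\alpha A\in\calM(\Sigma_0)$. We can also choose $A$ with $A\Upsilon=\Upsilon$. Hence \eqref{iterated} is equivalent to the same estimate for all products of the $G_\alpha$.

Put $a(t,v,\ep)=\Upsilon(t,\ep v)$, so that $\norm{\Upsilon}=\h^{l/4}\norm{a}$. The $G_\alpha$ act on $a$ as $1$, $\p_{t_i}$, $v_iv_j$, $v_i\p_{v_j}$ and $\p_{v_i}\p_{v_j}$. These operators preserve boundedness in $\calS$. Conversely, if their products applied to $a$ are bounded in $L^2$, then so are all the functions $\p_t^\alpha(|v|^2-\Delta_v)^Na$. Since the support in $t$ is compact, $a$ is then bounded in $\calS$.

(2) The operator $\calD_0=\p_\ep+\ep^{-1}u\cdot\p_u$ acts on the amplitude $a$ as $\p_\ep$, so it preserves $I^0(\Sigma_0)$. Choose finitely many quantized charts $U_i$, and quantizations $W_i$ of the inverse charts, with $\sum U_iW_i=I$ microlocally on a neighborhood $\calO$ of $K$. The operator $\ep^3[\p_\ep,W_i]=2\h^2[\p_\h,W_i]$ has order zero and the same phase as $W_i$. So on $\calO$
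\[
\sum U_i\calD_0W_i=\p_\ep+\ep^{-3}A=:\calD
\]
with $A$ pseudodifferential. The left side preserves $I^0(\Sigma)$. Together with (1), this proves that the estimates are necessary.

For the converse, let $W$ quantize an inverse chart and be microlocalized over $\calO$. Let $U$ quantize the chart, and choose $\widetilde W$ with $U\widetilde W=I$ near the microsupport of $W$. In $\calD_0W-W\calD$ the terms containing $\p_\ep$ cancel, so
\begin{equation}\label{intertwine}
\calD_0W=W\calD+T\widetilde W,\qquad T:=(\calD_0W-W\calD)U=\ep^{-3}B,
\end{equation}
where $B$ is pseudodifferential. By its definition, $T$ preserves $I^0(\Sigma_0)$. If $b$ is the full symbol of $B$, then $B$ acts on amplitudes as
\[
b(t,\ep v,\ep^2D_t,\ep D_v,\ep^2).
\]
This is a family of continuous operators on $\calS$ which is smooth in $\ep\in[0,1]$. Applying it to amplitudes independent of $\ep$ shows that its first three Taylor coefficients at $\ep=0$ vanish. So $T$ also acts as a smooth family, and it preserves every $J^s(\Sigma_0)$.

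Let $\calR$ be the space of tempered families with wave-front set in $K$ that satisfy the estimates. It is stable under $\calD$. We claim that $\calR\subset I^0(\Sigma)+J^{j/2}(\Sigma)$ for every $j$. For $j=0$ this is (1). If it holds for $j$ and $\Upsilon\in\calR$, then \eqref{intertwine} gives
\[
\calD_0W\Upsilon\in I^0(\Sigma_0)+J^{j/2}(\Sigma_0).
\]
Thus, if $a$ is the amplitude of $W\Upsilon$, then $\p_\ep a$ is a smooth function of $\ep$ plus $O(\ep^j)$ in $\calS$. Integrating, $a$ is a smooth function of $\ep$ plus $O(\ep^{j+1})$. A partition of unity gives the claim for $j+1$. So in every chart the amplitude has a complete expansion in $\ep$, and $\Upsilon\in I^0(\Sigma)$.
\end{proof}

\section{Applications}

\subsection{Images of coherent states}

In \cite[\S4.1]{GUW} the image of a coherent state centered at a regular value of $\pi_Y|_\Gamma$ is shown to be an isotropic state. We now find the exact condition. In the next theorem $\Gamma$ is not perturbed, and nothing is assumed about the set $\Gamma\cap\pi_Y^{-1}(\Sigma)$. Hypothesis \eqref{nofiber} is automatic when $\Sigma$ is a point, and also when $\pi_X|_\Gamma$ is an immersion.

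\begin{theorem}\label{single}
Let $\Gamma$ be Lagrangian, let $z\in\Gamma\cap\pi_Y^{-1}(\Sigma)$, and suppose that
\begin{equation}\label{nofiber}
T_z\Gamma\cap(\{0\}\times T\Sigma)=0.
\end{equation}
Then the following are equivalent.
\begin{enumerate}
\item[(a)] $\Gamma$ and $T^*X\times\Sigma$ intersect cleanly near $z$.
\item[(b)] For every $F\in I^m(\Gamma)$ microlocalized close enough to $z$ and every $\Upsilon\in I^r(\Sigma)$, the family $F\Upsilon$ is an isotropic state of some order, associated to some isotropic submanifold.
\end{enumerate}
\end{theorem}

\begin{proof}
If (a) holds, then by \eqref{nofiber} $\pi_X$ embeds the intersection near $z$, and Theorem \ref{main} gives (b). Now assume (b).

\smallskip\noindent
\emph{Step 1: a formula for the image.}
The space $N_z=\{v\,;\,(0,v)\in T_z\Gamma\}$ is isotropic and meets $T\Sigma$ trivially. Choose a Lagrangian subspace of the symplectic normal space $(T\Sigma)^\circ/T\Sigma$ that meets the reduction of $N_z$ trivially. Its preimage is a Lagrangian subspace containing $T\Sigma$ and meeting $N_z$ trivially. Take a chart in which $\Sigma=\{y'=0,\ y^*=0\}$ and this subspace is tangent to the zero section. Since $d\pi_Y(T_z\Gamma)=N_z^\circ$, the relation $\Gamma$ composes transversally with the zero section. After a canonical transformation on $X$ we may assume that the composite is the zero section of $T^*\bbR^n$ near $\pi_X(z)=0$.

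Let $\varphi(x,y,\theta)$ be a non-degenerate phase function for $\Gamma$. With fiber variables $s=(y,\theta)$ it parametrizes the zero section. So it has a non-degenerate critical point $s(x)$, whose critical value is constant and may be taken to be zero. Let $f(x)$ be the $y'$ component of $s(x)$. The intersection is identified with $f^{-1}(0)$, and the common tangent vectors with $\ker df$. We must show that near $0$ the set $f^{-1}(0)$ is a manifold with tangent spaces $\ker df$.

Take $b(x,s)$ supported near $(0,s(0))$ and equal to one at that point. By (b),
\[
G(x)=\ep^{-\dim s}\int e^{i\varphi/\h}\,e^{-|y'|^2/2\h}\,b\,ds
\]
lies in $I^{r_1}(\Sigma_1)$ for some $r_1$ and some isotropic $\Sigma_1$. Put $s=s(x)+\sigma''$, so that $y'=f(x)+\Pi\sigma''$ for a coordinate projection $\Pi$. Write the Gaussian as
\[
(2\pi\h)^{-\dim y'/2}\int e^{i\sigma'\cdot y'/\h}\,e^{-|\sigma'|^2/2\h}\,d\sigma'.
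\]
The phase $\varphi(x,s(x)+\sigma'')+\sigma'\cdot(u+\Pi\sigma'')$ satisfies $(\ast)$, with $x$ in the role of $t$ and no variable $w$. Insert cutoffs in $\sigma'$ and $u$, apply Theorem \ref{local}, and set $u=f(x)$. This gives
\begin{equation}\label{G}
G(x)=g(x,f(x)/\ep,\ep),
\end{equation}
with $g$ smooth and Schwartz in its second argument. By \eqref{SP}, applied at $x=0$, we have $g(0,0,0)\neq0$. (A real invertible symmetric matrix remains invertible when $i$ times a nonnegative one is added.)

After a linear change of its target, write $f=(f_1,f_2)$ with $df_1(0)$ onto and $df_2(0)=0$. Let $S=f_1^{-1}(0)$, so that $T_0S=\ker df(0)$. It remains to prove that $f_2|_S$ vanishes near $0$, and we may assume $\dim S>0$.

\smallskip\noindent
\emph{Step 2: $f_2|_S$ is flat at $0$.}
Suppose that $x_\ep\to x_*$, with $x_*$ close to $0$, and that $f(x_\ep)=o(\ep)$. By \eqref{G},
\[
G(x_\ep+\ep v)\longrightarrow g(x_*,df(x_*)v,0)
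\]
locally uniformly in $v$. So for a suitable $\gamma\in C_0^\infty$, the pairing of $G$ with $\gamma_\ep=\ep^{-n}\gamma((x-x_\ep)/\ep)$ has a nonzero limit. Taking $x_\ep$ constant shows that, over a neighborhood of $0$,
\begin{equation}\label{WFG}
\WF(G)=f^{-1}(0)\times\{0\};
\end{equation}
the inclusion of the left side in the right is clear from \eqref{G}. In particular $0\in\Sigma_1$.

Next take $x_\ep=\ep^{2/3}\dot x$ with $\dot x\in T_0S$, so that $f(x_\ep)=O(\ep^{4/3})$. Let $P$ be a self-adjoint pseudodifferential operator whose principal symbol $p$ vanishes on $\Sigma_1$, and put $p_\ep=p(x_\ep,0)$. Since $\h^{-1}P^2\in\calM(\Sigma_1)$, Theorem \ref{regularity} gives
\[
\norm{P^jG}=\langle P^{2j}G,G\rangle^{1/2}=O(\ep^{j+2r_1}).
\]
Rescaling and Taylor's formula give $\norm{(P-p_\ep)^j\gamma_\ep}=O(\ep^{j-n/2})$. Expanding $p_\ep^N=(P-(P-p_\ep))^N$, we find
\[
p_\ep^N\,\langle G,\gamma_\ep\rangle=O(\ep^{N+2r_1-n/2})\quad\text{for every }N.
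\]
Thus $p_\ep=o(\ep^{2/3})$, so $dp_0(\dot x,0)=0$. Hence $T_0S\times\{0\}\subset T_0\Sigma_1$, and $\dim\Sigma_1\geq\dim S$.

By \S2.1, $\WF(G)$ is the closure of an open subset of $\Sigma_1$. By \eqref{WFG}, near $0$ this subset lies in $S\times\{0\}$, and by the inequality of dimensions it is open there. So $f_2$ vanishes on an open subset of $S$ whose closure contains $0$, and $f_2|_S$ is flat at $0$.

\smallskip\noindent
\emph{Step 3: a volume estimate.}
Let $\beta$ be a cutoff with small support, equal to one near $0$. Use $f_1$ as part of a coordinate system and substitute $f_1=\ep v$. Then \eqref{G} gives
\begin{equation}\label{normG}
\ep^{-\operatorname{codim}S}\norm{\beta G}^2=\int_SR(x,f_2(x)/\ep)\,dx+O(\ep),
\end{equation}
where $dx$ is a smooth positive density on $S$ and
\[
R(x,\varsigma)=|\beta(x)|^2\int\Big|g\Big(x,\big(v,\ \varsigma+\tfrac{\p f_2}{\p f_1}(x)v\big),0\Big)\Big|^2dv .
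\]
The function $R$ is bounded, continuous and nonnegative, it tends to zero as $\varsigma\to\infty$, and $R(0,0)>0$. So \eqref{normG} converges to the integral of $R(x,0)$ over $S\cap\{f_2=0\}$.

On the other hand, $\beta G$ is the image of a model state under a microlocally unitary quantized chart. Its squared norm therefore has an expansion in integer powers of $\ep$, and the convergence takes place at the rate $O(\ep)$. It follows that, for a small ball $B\subset S$ about $0$ and some $c>0$,
\begin{equation}\label{volume}
\operatorname{vol}\{x\in B\;;\;0<|f_2(x)|<c\ep\}=O(\ep).
\end{equation}

Let $E$ be the closed set of points at which $f_2|_S$ vanishes to infinite order. It contains $0$. If it is not a neighborhood of $0$, pick a point of $S\setminus E$ close to $0$, and a nearest point $x_*\in E$ to it. This gives an open ball $B'\subset B\setminus E$ with $x_*$ on its boundary. In $B'$ the zeros of $f_2$ have finite order, so they lie in countably many hypersurfaces and form a null set. Since $|f_2(x)|\leq C_N|x-x_*|^N$, the volume in \eqref{volume} is at least $c_N\ep^{(\dim S)/N}$. For $N>\dim S$ this is a contradiction. Hence $f_2|_S$ vanishes near $0$.
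\end{proof}

\begin{remark}\label{quartic}
Without \eqref{nofiber}, the tangent spaces do not determine the behavior of a single relation. Let $X$ be a point, $Y=\bbR^2$ and $\Sigma$ the zero section. The kernels $e^{i|y|^4/\h}b(y)$ and $e^{i|y|^6/\h}b(y)$ have the same intersection $Z=\{0\}$ and the same tangent space there, and neither composition is weakly clean. The average of a smooth function over the circle $|y|^2=s$ is smooth in $s\geq0$. So the images have the form
\[
\int_0^\infty e^{is^2/\h}c(s,\ep)\,ds\qquad\text{and}\qquad\int_0^\infty e^{is^3/\h}c(s,\ep)\,ds
\]
with $c$ smooth. The first always has an expansion in powers of $\h^{1/2}$, though it has order $\frac12$ where \eqref{mapping} would give $1$. The second has size $\h^{1/3}$ if $c(0,0)\ne0$. Thus \eqref{nofiber} cannot be dropped from Theorem \ref{single}, and the tangent relations $\Gamma_1$ cannot be dropped from Theorem \ref{main}(d).
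\end{remark}

\subsection{Functions of an operator at a critical level}

Let $P$ be a self-adjoint elliptic semiclassical differential operator of positive order on a compact manifold $M$ of dimension $n$, with principal symbol $p\geq0$. Suppose that $W=p^{-1}(0)$ is a submanifold of $T^*M$ and that the Hessian of $p$ is positive definite transversally to $W$. We make no assumption on the rank of the symplectic form on $W$, or on the periods of the linearized flow.

\begin{theorem}
If $\chi\in\calS(\bbR)$ has compactly supported Fourier transform, then the Schwartz kernel of $\chi(P/\h)$ belongs to $I^{-n/2}(\Sigma')$, where
\[
\Sigma'=\{(x,\xi;x,-\xi)\;;\;(x,\xi)\in W\}\subset T^*(M\times M),\qquad\psi_{\Sigma'}=0.
\]
\end{theorem}

\begin{proof}
Let $\beta\in C_0^\infty(\bbR)$ be equal to one near $0$. Up to a negligible operator,
\[
\chi(P/\h)=\frac1{2\pi}\int e^{-isP/\h}\beta(P)\,\hat\chi(-s)\,ds .
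\]
Take $X=M\times M$, $Y=\bbR$, and $\Sigma$ the zero section, so that $\hat\chi(-s)\in I^0(\Sigma)$. After a cutoff in $s$, the kernel of $e^{-isP/\h}\beta(P)$ is a Lagrangian state of order $-n/2$ on $X\times Y$; see \cite{GS,Zw}. Its relation $\Gamma$ is parametrized by $(s,\rho)\in\bbR\times T^*M$. Here $\pi_Y=(s,p(\rho))$, and $\pi_X=(\phi_s(\rho),\rho)$ with the sign of the second covector reversed, where $\phi_s$ is the Hamilton flow of $p$. The primitive $\psi_\Gamma$ is the action.

The points of $W$ are fixed by the flow and have zero action. So $Z=\bbR\times W$ submerses onto $\Sigma'$ with $e=1$, and \eqref{primitives} holds. Since $dp=0$ on $W$, we have $E_z=T_z\Gamma$, and the composition is not clean at any point. For $V=\p_s$ we may take $H$ to be the variable dual to $s$. Then $H\circ\pi_Y=p(\rho)$, so $Q_V$ is the Hessian of $p$, which vanishes only on $T_zZ$. The composition is weakly clean, and Corollary \ref{global} applies.
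\end{proof}

For magnetic Laplacians, kernel expansions of this kind were obtained by Borthwick and Uribe \cite{BU} when the field is non-degenerate, and by Kordyukov \cite{K} in general. Traces at critical levels were studied by Brummelhuis, Paul and Uribe \cite{BPU}.

\end{document}
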